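\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pet}{\mathbf P}
\newcommand{\Perm}{\mathbf{Perm}}
\newcommand{\Hess}{\mathbf H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\sh}{\mathsf s}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}
\title{Motivic Giambelli and Multiplicity Formulae\\ for Peterson and Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Segre--Hirzebruch classes of the Schubert cells, restricted to the Peterson variety, are the transition probabilities of the asymmetric exclusion process on the Weyl group, with the divisor classes as jump rates. This gives Giambelli formulae in $K$-theory and for Segre--MacPherson classes, for every Weyl group element and every Lie type. We deduce that the $K$-class of a coherent sheaf on the Peterson variety is its Hilbert polynomial evaluated at Demazure operators, and we compute the $\chi_y$-genus of the intersection of a generic torus orbit with a general Schubert cell. Lastly, we prove a Giambelli formula for all regular nilpotent and regular semisimple Hessenberg varieties.
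\end{abstract}

\section{Introduction}

Let $G$ be a simply connected complex semisimple group of rank $r$, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$, and Weyl group $W$. We write $\alpha_i$, $\varpi_i$, and $s_i$ for the simple roots, fundamental weights, and simple reflections. The flag manifold $X=G/B$ is the disjoint union of the cells $X^{w,\circ}=B^-wB/B$. Their closures $X^w$ define the Schubert classes $\sigma_w\in H^{2\ell(w)}(X)$. Cohomology and $K$-theory have rational coefficients throughout.

Let $Z\subset X$ be either the \emph{Peterson variety} $\Pet$ or the \emph{permutahedral variety} $\Perm$, and let $p_i\in H^2(Z)$ be the restriction of $\sigma_{s_i}$. For a word $\bi=(i_1,\dots,i_k)$ in $\{1,\dots,r\}$, set $|\bi|=k$ and $p_\bi=p_{i_1}\cdots p_{i_k}$. Klyachko \cite{Kly} discovered the formula
\begin{equation}\label{eq:klyachko}
\sigma_w|_Z=\frac1{\ell(w)!}\sum_{\bi\text{ a reduced word for }w}p_\bi
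\end{equation}
for $Z=\Perm$, and it holds for $Z=\Pet$ by work of Abe, Horiguchi, Masuda, Murai, and Sato \cite{AHMMS}. Nadeau and Tewari \cite{NT} used it to study the Schubert expansion of the class of $Z$, a problem going back to Anderson and Tymoczko \cite{AT}. Goldin and Singh \cite{GS} lifted it to equivariant cohomology for Coxeter elements, and so determined the intersection multiplicities of \cite{GMS}. In $K$-theory, Insko, Tymoczko, and Woo \cite{ITW} represented the class of a regular Hessenberg variety of type A by a specialized double Grothendieck polynomial.

We show that \eqref{eq:klyachko} is the lowest order term of an identity between characteristic classes and transition probabilities. The Hirzebruch class of Brasselet, Sch\"urmann, and Yokura \cite{BSY} attaches to each Schubert cell a \emph{Segre--Hirzebruch class}
\[
\sh_w=\sigma_w+(\text{terms of higher degree})\in H^*(X)[q],
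\]
where $q=-y$ in the usual notation. At $q=1$ this is the Segre--MacPherson class of $X^{w,\circ}$. At $q=0$ we have $\sum_{v\geq w}\sh_v=\ch(\cO_{X^w})$.

Let $\cH$ be the Hecke algebra of $W$ over $\QQ[q]$, with basis $\{\tau_w\}$ normalized so that the elements $u_i=\tau_{s_i}-1$ satisfy
\begin{equation}\label{eq:hecke}
\tau_wu_i=\begin{cases}\tau_{ws_i}-\tau_w&\text{if }ws_i>w,\\ q(\tau_{ws_i}-\tau_w)&\text{if }ws_i<w.\end{cases}
\end{equation}
Thus $(-1)^{\ell(w)}\tau_w$ is the standard basis. Define power series $P_w$ by
\[
\exp(a_1u_1+\dots+a_ru_r)=\sum_{w\in W}P_w(a_1,\dots,a_r)\,\tau_w.
\]
For $a_i,q\geq0$, consider the random walk on $W$ which starts at the identity and jumps from $v$ to $vs_i$ at rate $a_i$ if $vs_i>v$, and at rate $qa_i$ otherwise. Then $P_w(a)$ is the probability of being at $w$ at time $1$. In type A this walk is the multispecies \emph{asymmetric simple exclusion process}, see \cite{Buf}.

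\begin{thm}[Motivic Giambelli formula]\label{thm:giambelli}
For every $w\in W$, we have
\[
\sh_w|_Z=P_w(p_1,\dots,p_r)\qquad\text{in }H^*(Z)[q].
\]
\end{thm}

Thus $K$-theory is governed by the totally asymmetric process, and Segre--MacPherson classes by the symmetric one. It follows that $\sh_w|_Z=\sh_{w^{-1}}|_Z$, and that $\sh_w|_\Pet$ alternates in sign in the Peterson Schubert basis (Corollary~\ref{cor:positivity}). Proposition~\ref{prop:general} extends the theorem from Schubert cells to arbitrary subvarieties of $X$.

Our next result computes $K$-classes. We evaluate a polynomial $F(a_1,\dots,a_r)$ at non-commuting elements $x_1,\dots,x_r$ by averaging each monomial over all orderings of its factors:
\[
F(x_1,\dots,x_r):=\sum_{\bi=(i_1,\dots,i_k)}\frac1{k!}\,\frac{\partial^kF}{\partial a_{i_1}\cdots\partial a_{i_k}}(0)\;x_{i_1}\cdots x_{i_k}.
\]
Let $D_i$ be the Demazure operators on $K(X)$, and let $\cL_\lambda$ be the line bundle of a weight $\lambda=\sum a_i\varpi_i$. Let $E(a)$ be the \emph{Ehrhart polynomial of the permutohedron}. For $\lambda$ dominant, it counts the points of $\operatorname{Conv}(W\lambda)$ congruent to $\lambda$ modulo the root lattice.

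\begin{thm}[Class formula]\label{thm:class}
Let $\mathcal F$ be a coherent sheaf on $Z$, with Hilbert polynomial $F(a)=\chi(\mathcal F\otimes\cL_{\sum a_i\varpi_i})$. In $K(X)$, we have
\[
[\mathcal F]=F(D_1-1,\dots,D_r-1)\,[\cO_{pt}].
\]
In particular, $[\cO_\Pet]=[\cO_\Perm]=E(D_1-1,\dots,D_r-1)\,[\cO_{pt}]$.
\end{thm}

A product of Demazure operators sends $[\cO_{pt}]$ to the class of a single Schubert variety. Theorem~\ref{thm:class} therefore gives the Schubert expansion of the $K$-class of the Peterson variety in every Lie type.

The same polynomial controls intersections. Let $O$ be the dense $T$-orbit in $\Perm$. We use the additive $\chi_y$-genus, for which $\chi_y(\mathbb A^1)=-y=q$.

\begin{thm}[Motivic multiplicity formula]\label{thm:mult}
For general $g\in G$, we have
\[
\sum_{w\in W}\chi_y\left(O\cap gX^{w,\circ}\right)\tau_w=(q-1)^r\,E\left(\frac{u_1}{q-1},\dots,\frac{u_r}{q-1}\right).
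\]
\end{thm}

When $w$ is a Coxeter element the intersection is finite, and its cardinality is the multiplicity computed in \cite{GS}. Setting $q=1$ gives a cancellation-free formula for the Euler characteristics of all these intersections (Corollary~\ref{cor:euler}).

Our last result concerns an arbitrary Hessenberg space $H$. Put $S=\sum_w\sh_w\tau_w$, and let $\Eu$ be the operator which multiplies $H^{2k}$ by $k$. Theorem~\ref{thm:giambelli} says that on $Z$, the element $S^{-1}\Eu(S)$ equals $\sum p_iu_i$. In general, let
\[
W_H=\{v\in W\mid v\leq s_\alpha\text{ for some positive root }\alpha\text{ with }\mathfrak g_{-\alpha}\subset H\}.
\]
Define classes $\theta_v\in H^{2\ell(v)}(X)$ recursively by
\begin{equation}\label{eq:theta}
\ell(w)\,\sigma_w=\sum_{w=v'v,\ \ell(w)=\ell(v')+\ell(v)}\sigma_{v'}\,\theta_v .
\end{equation}

\begin{thm}[Giambelli formula for Hessenberg varieties]\label{thm:hess}
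On the regular nilpotent and regular semisimple Hessenberg varieties of $H$, both $\theta_v$ and the coefficient of $\tau_v$ in $S^{-1}\Eu(S)$ vanish for all $v\notin W_H$. Consequently, on these varieties,
\[
\sigma_w=\sum\frac{\theta_{v_1}\theta_{v_2}\cdots\theta_{v_m}}{\ell(v_1)\,\ell(v_1v_2)\cdots\ell(v_1\cdots v_m)},
\]
where the sum is over length-additive factorizations $w=v_1\cdots v_m$ with all $v_j\in W_H\setminus\{1\}$.
\end{thm}

The proofs are short and type-independent. A divided difference operator agrees with a partial derivative along the corresponding root hyperplane, and so does each of its Hecke deformations. The relations in $H^*(Z)$ let us exchange one for the other in Euler's identity for homogeneous polynomials. The result is the forward equation of the exclusion process.

Several ideas come from earlier work. The Hecke action on characteristic classes of Schubert cells is due to Aluffi and Mihalcea \cite{AM}, and to Aluffi, Mihalcea, Sch\"urmann, and Su \cite{AMSS}. Fomin and Stanley \cite{FS} used an exponential in the nil-Coxeter algebra to prove Macdonald's reduced word identity. The method of expanding Schubert polynomials by iterating an operator identity appears in \cite{HPSW} and \cite{NST}. In type A, Horiguchi \cite{Hor} wrote the relations for Hessenberg varieties in terms of Schubert polynomials.

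There are two limitations. Unlike the formulae of \cite{GS}, ours are not equivariant, see Remark~\ref{rem:sharp}. Also, the expansion of $[\cO_\Perm]$ in Theorem~\ref{thm:class} involves cancellation, so it does not exhibit the alternating signs guaranteed by Brion \cite{Bri}.

Sections~\ref{sec:hirz}, \ref{sec:flag}, and \ref{sec:hess} contain the background on Hirzebruch classes, flag manifolds, and Hessenberg varieties. We prove Theorem~\ref{thm:giambelli} in Section~\ref{sec:giambelli}, Theorems~\ref{thm:class} and \ref{thm:mult} in Section~\ref{sec:class}, and Theorem~\ref{thm:hess} in Section~\ref{sec:general}.

\section{Segre--Hirzebruch Classes}\label{sec:hirz}

Consider the power series
\[
Q(z)=\frac{(1-q)z}{1-e^{-(1-q)z}}+qz\ \in\ 1+z\,\QQ[q][[z]].
\]
It equals $\td(z)=z/(1-e^{-z})$ at $q=0$, and $1+z$ at $q=1$. Direct computation gives
\begin{equation}\label{eq:Q}
Q(z)-Q(-z)=(1+q)z,\qquad Q(z)-z=\td((q-1)z).
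\end{equation}
We also write $Q$ for the associated multiplicative characteristic class.

Let $Y$ be a smooth projective variety, and let $K_0(\mathrm{Var}/Y)$ be the Grothendieck group of varieties over $Y$. By resolution of singularities, it is generated by the maps $f:M\to Y$ with $M$ smooth and projective. By \cite{BSY}, there is an additive map $\sh:K_0(\mathrm{Var}/Y)\to H^*(Y)[q]$ whose values on these generators are
\begin{equation}\label{eq:def}
\sh[M\to Y]=f_*\big(Q(TM)\big)/Q(TY).
\end{equation}
It is the normalized Hirzebruch class divided by $Q(TY)$. When $Y$ is a point, $\sh=\chi_y$.

Let $V\subset Y$ be locally closed and irreducible. Resolving $\overline V$ shows that the lowest term of $\sh[V]$ is the class of $\overline V$. Two specializations are identified in \cite{BSY}. At $q=1$, we have $\sh[V]=c_{SM}(V)/c(TY)$. At $q=0$, we have $\sh[V]=\ch(\cO_V)$, provided $V$ is closed and has rational singularities.

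A morphism $\pi$ induces maps $\pi_!$ and $\pi^*$ on Grothendieck groups, by composition and by fibre product.

\begin{lemma}\label{lem:segre}
Let $\gamma\in K_0(\mathrm{Var}/Y)$.
\begin{enumerate}
\item[(a)] We have $\sh(\gamma\times\mathbb A^1)=q\,\sh(\gamma)$.
\item[(b)] If $\pi:Y\to Y'$ is a smooth morphism of smooth projective varieties, then $\sh(\pi^*\pi_!\gamma)=\pi^*\pi_*\big(Q(T_\pi)\,\sh(\gamma)\big)$.
\item[(c)] Suppose $G$ acts transitively on $Y$, and let $j:N\to Y$ be the inclusion of a smooth closed subvariety. For general $g\in G$, we have $\chi_y(j^*g\gamma)=\int_NQ(TN)\,j^*\sh(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By additivity, we may assume that $\gamma$ is a generator $[M\to Y]$. Part (a) follows from $\int_{\mathbb P^1}Q(T\mathbb P^1)=1+q$.

The class \eqref{eq:def} is the push-forward of $Q(TM-f^*TY)$. Push-forwards and the virtual bundle $TM-f^*TY$ both commute with transverse base change, so $\sh$ does too. Since $\sh(\pi_!\gamma)=\pi_*(Q(T_\pi)\sh(\gamma))$ by \eqref{eq:def}, this proves (b).

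By Kleiman's theorem, a general translate of $M\to Y$ is transverse to $N$. Since $G$ acts trivially on cohomology, we get $\sh(j^*g\gamma)=j^*\sh(\gamma)$. Pushing forward to a point proves (c).
\end{proof}

\section{Flag Manifolds}\label{sec:flag}

\subsection{Divided differences}
Let $\cL_\lambda=G\times^B\mathbb C_{-\lambda}$ and $R=\QQ[\varpi_1,\dots,\varpi_r]$. The map $\lambda\mapsto c_1(\cL_\lambda)$ identifies $H^*(X)$ with $R/(R^W_+)$, and sends $\varpi_i$ to $\sigma_{s_i}$. We give $H^{2k}$ degree $k$, and we write $\varepsilon(f)$ for the component of degree zero of a class $f$.

For a root $\alpha$, set $\partial_\alpha=(1-s_\alpha)/\alpha$. Since $s_\alpha\lambda=\lambda-\langle\lambda,\alpha^\vee\rangle\alpha$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\partial_\alpha f\equiv\sum_i\langle\varpi_i,\alpha^\vee\rangle\frac{\partial f}{\partial\varpi_i}\pmod{\alpha R}\qquad\text{for }f\in R.
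\end{equation}
Write $\partial_i=\partial_{\alpha_i}$, and let $\partial_v$ be the product of the $\partial_i$ along a reduced word for $v$. Then $\partial_v\sigma_w=\sigma_{wv^{-1}}$ if $\ell(wv^{-1})=\ell(w)-\ell(v)$, and $\partial_v\sigma_w=0$ otherwise. We will use the Leibniz rule $\partial_i(ff')=(\partial_if)f'+(s_if)\,\partial_if'$.

Let $\pi_i:X\to G/P_i$ be the $\mathbb P^1$-bundle attached to $\alpha_i$. Its relative tangent bundle is $\cL_{\alpha_i}$. The operator $\pi_i^*\pi_{i*}$ equals $\partial_i$ in cohomology, and it is the Demazure operator $D_i$ in $K$-theory. Schubert varieties have rational singularities. For $X_w=\overline{BwB/B}$, we have $D_i[\cO_{X_w}]=[\cO_{X_{\max(w,ws_i)}}]$, see \cite[Ch.~3]{BK}.

\subsection{The Hecke action}
Define operators on $H^*(X)[q]$ by
\[
A_i=Q(-\alpha_i)\,\partial_i.
\]
The Leibniz rule and \eqref{eq:Q} show that
\begin{equation}\label{eq:pushpull}
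\pi_i^*\pi_{i*}\big(Q(\alpha_i)f\big)=(A_i+1+q)f.
\end{equation}
We let the $A_i$ act on the first factor of $H^*(X)\otimes\cH$. The next lemma is a form of the recursion in \cite{AM,AMSS}. We include the proof to fix the normalization.

\begin{lemma}\label{lem:action}
The element $S=\sum_w\sh_w\tau_w$, where $\sh_w=\sh[X^{w,\circ}]$, satisfies $\varepsilon(S)=1$ and $A_iS=Su_i$.
\end{lemma}

\begin{proof}
The first claim holds because the lowest term of $\sh_w$ is $\sigma_w$.

Let $w<w'=ws_i$. The cells $X^{w,\circ}$ and $X^{w',\circ}$ have the same image $C$ in $G/P_i$, and their union is $\pi_i^{-1}(C)$. As varieties over $C$, they are isomorphic to $C\times\mathbb A^1$ and $C$ respectively. By Lemma~\ref{lem:segre} and \eqref{eq:pushpull}, the operator $A_i+1+q$ sends $\sh_w$ to $q(\sh_w+\sh_{w'})$, and $\sh_{w'}$ to $\sh_w+\sh_{w'}$. Hence
\[
A_i\sh_w=-\sh_w+q\,\sh_{w'},\qquad A_i\sh_{w'}=\sh_w-q\,\sh_{w'}.
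\]
By \eqref{eq:hecke}, these are the coefficients of $\tau_w$ and $\tau_{w'}$ in $Su_i$.
\end{proof}

\section{Hessenberg Varieties}\label{sec:hess}

Let $H\subset\mathfrak g$ be a $B$-stable subspace containing $\mathfrak b$, and let $\Phi_H$ be the set of positive roots $\alpha$ with $\mathfrak g_{-\alpha}\subset H$. The Hessenberg variety of $x\in\mathfrak g$ is
\[
\Hess(x,H)=\{gB\in X\mid \mathrm{Ad}(g^{-1})x\in H\}.
\]
Fix a $W$-invariant inner product $(\ ,\ )$ on weights, and let $\kappa\in R^W$ be half the sum of the squares of an orthonormal basis. We need the following result of \cite{AHMMS}; see also \cite[Section 5.1]{GS} for the comparison of the nilpotent and semisimple cases.

\begin{prop}\label{prop:AHMMS}
Let $x$ be regular nilpotent or regular semisimple. If $\psi$ is a derivation of $R$ with $\psi(\alpha)\in\alpha R$ for all $\alpha\in\Phi_H$, then $\psi(\kappa)$ restricts to zero in $H^*(\Hess(x,H))$.
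\end{prop}

Suppose now that $\Phi_H$ is the set of simple roots. Then $\Hess(x,H)$ is $\Pet$ for $x$ regular nilpotent, and $\Perm$ for $x$ regular in $\mathrm{Lie}(T)$. The derivation $\psi(\lambda)=(\varpi_i,\lambda)\alpha_i$ satisfies the hypothesis of Proposition~\ref{prop:AHMMS}, and $\psi(\kappa)=\varpi_i\alpha_i$. We recover the relations of \cite{Kly,HHM},
\begin{equation}\label{eq:relation}
p_i\,\alpha_i=0\qquad\text{in }H^*(Z).
\end{equation}

Both $\Pet$ and $\Perm$ are reduced zero schemes, of the expected codimension, of sections of $G\times^B(\mathfrak g/H)$, see \cite{AFZ}. The Koszul resolution therefore gives $[\cO_\Pet]=[\cO_\Perm]$ in $K(X)$. By \cite{DPS}, $\Perm$ is the smooth toric variety of the fan of Weyl chambers, with the root lattice as character lattice. For dominant $\lambda=\sum a_i\varpi_i$, the bundle $\cL_\lambda$ is nef on $\Perm$, and its polytope is $\operatorname{Conv}(W\lambda)$ up to sign and translation. Thus
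\begin{equation}\label{eq:ehrhart}
\chi(Z,\cL_\lambda)=E(a).
\end{equation}

\section{The Motivic Giambelli Formula}\label{sec:giambelli}

For a word $\bi=(i_1,\dots,i_k)$, write $A_\bi=A_{i_1}\cdots A_{i_k}$ and $u_\bi=u_{i_1}\cdots u_{i_k}$. Sums involving $p_\bi$ are finite, since $\dim Z=r$.

\begin{prop}\label{prop:key}
For every $f\in H^*(X)[q]$, we have
\[
f|_Z=\sum_\bi\frac{p_\bi}{|\bi|!}\,\varepsilon(A_\bi f).
\]
\end{prop}

\begin{proof}
Lift $f$ to $R[q]$. Euler's identity reads $\Eu f=\sum_i\varpi_i\,\partial f/\partial\varpi_i$. By \eqref{eq:taylor}, the polynomials $\partial f/\partial\varpi_i$ and $\partial_if$ differ by a multiple of $\alpha_i$. Since $Q(0)=1$, the classes $\partial_if$ and $A_if$ also differ by a multiple of $\alpha_i$. Hence \eqref{eq:relation} gives
\[
\Eu(f|_Z)=\sum_ip_i\,(A_if)|_Z.
\]
Denote the component of degree $k$ by a subscript. We have shown that
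\[
k\,(f|_Z)_k=\sum_ip_i\,\big((A_if)|_Z\big)_{k-1}
\]
for all $f$ and all $k\geq1$. Induction on $k$ now gives $k!\,(f|_Z)_k=\sum_{|\bi|=k}p_\bi\,\varepsilon(A_\bi f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giambelli}]
The $A_i$ commute with right multiplication by $\cH$. By Lemma~\ref{lem:action}, we have $A_\bi S=Su_\bi$, and so $\varepsilon(A_\bi S)=u_\bi$. Applying Proposition~\ref{prop:key} to each coefficient of $S$, we obtain
\begin{equation}\label{eq:exp}
S|_Z=\exp(p_1u_1+\dots+p_ru_r).
\end{equation}
Now compare the coefficients of $\tau_w$.
\end{proof}

A word $\bi$ is a \emph{Hecke word} for $w$ if the Demazure product of $s_{i_1},\dots,s_{i_k}$ is $w$.

\begin{cor}[Giambelli formula in $K$-theory]
For every $w\in W$, we have
\[
\ch(\cO_{X^w})|_Z=\sum_{\bi\text{ a Hecke word for }w}\frac{(-1)^{|\bi|-\ell(w)}}{|\bi|!}\,p_\bi .
\]
\end{cor}

\begin{proof}
Set $q=0$. Then the $u_i$ satisfy the braid relations and $u_i^2=-u_i$. Their products $u_w$ along reduced words form a basis of the $0$-Hecke algebra, and we have the standard identity $\tau_v=\sum_{w\leq v}u_w$. Thus $S=\sum_w\ch(\cO_{X^w})u_w$. If $\bi$ is a Hecke word for $w$, then $u_\bi=(-1)^{|\bi|-\ell(w)}u_w$. The claim follows from \eqref{eq:exp}.
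\end{proof}

For general $q$, define
\[
N_{\bi,w}(q)=\sum q^{\#\{j\,\mid\,w_{j-1}s_{i_j}<w_{j-1}\}},
\]
summed over the sequences $1=w_0,w_1,\dots,w_k=w$ with $w_j\in\{w_{j-1},w_{j-1}s_{i_j}\}$. In particular, $N_{\bi,w}(1)$ counts the subwords of $\bi$ with product $w$. The classes $\Omega_I=\prod_{i\in I}p_i$, for $I\subset\{1,\dots,r\}$, form a basis of $H^*(\Pet)$. They are positive multiples of the Peterson Schubert classes, see \cite{GS}.

\begin{cor}\label{cor:positivity}
For every $w\in W$, we have
\[
\sh_w|_Z=\sh_{w^{-1}}|_Z=\sum_\bi(-1)^{|\bi|-\ell(w)}\,N_{\bi,w}(q)\,\frac{p_\bi}{|\bi|!}.
\]
The coefficient of $\Omega_I$ in $\sh_w|_\Pet$ lies in $(-1)^{|I|-\ell(w)}\QQ_{\geq0}[q]$.
\end{cor}

\begin{proof}
The anti-automorphism $\tau_w\mapsto\tau_{w^{-1}}$ of $\cH$ fixes the right side of \eqref{eq:exp}, which gives the first equality. (This is the color-position symmetry of the exclusion process, see \cite{Buf}.)

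For the second equality, expand $u_\bi$ using \eqref{eq:hecke}. Each step with $w_j=w_{j-1}$ contributes a sign, and the number of such steps has the parity of $|\bi|-\ell(w)$.

The coefficients in the Monk rule of \cite{GS} are non-negative. Each $p_\bi$ is therefore a non-negative combination of the $\Omega_I$ with $|I|=|\bi|$, and the last claim follows.
\end{proof}

\begin{example}
Let $G=SL_n$. The preimage in $X$ of a Schubert cell in the Grassmannian of $k$-planes is the union of the $X^{w,\circ}$ over a coset of $S_k\times S_{n-k}$. By Corollary~\ref{cor:positivity}, its class restricts on $Z$ to the sum of the $P_{w^{-1}}(p)$ over this coset. This sum is a transition probability of the ordinary exclusion process with $k$ particles on $n$ sites, started with the first $k$ sites occupied.
\end{example}

Proposition~\ref{prop:key} applies to any subvariety. For $x\in X$ and $V\subset X$, consider the variety of galleries of type $\bi$ from $x$ to $V$,
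\[
\Gamma_\bi(x,V)=\{(x_0,\dots,x_k)\mid x_0=x,\ x_k\in V,\ \pi_{i_j}(x_{j-1})=\pi_{i_j}(x_j)\text{ for all }j\}.
\]

\begin{prop}\label{prop:general}
For any locally closed $V\subset X$ and general $x\in X$, we have
\[
\sh[V]|_Z=e^{-(1+q)(p_1+\dots+p_r)}\sum_\bi\frac{p_\bi}{|\bi|!}\,\chi_y\big(\Gamma_\bi(x,V)\big).
\]
\end{prop}

\begin{proof}
The fibre over $x$ of $\pi_{i_1}^*\pi_{i_1!}\cdots\pi_{i_k}^*\pi_{i_k!}[V]$ is $\Gamma_\bi(x,V)$. Apply Lemma~\ref{lem:segre}(b), then \eqref{eq:pushpull}, and then Lemma~\ref{lem:segre}(c) with $N$ a point. This gives
\[
\chi_y\big(\Gamma_\bi(x,V)\big)=\varepsilon\big((A_{i_1}+1+q)\cdots(A_{i_k}+1+q)\,\sh[V]\big).
\]
The right side of the proposition is therefore $\varepsilon\big(\exp(\sum p_iA_i)\,\sh[V]\big)$, with the $p_i$ treated as scalars. This equals $\sh[V]|_Z$ by Proposition~\ref{prop:key}.
\end{proof}

\begin{rem}\label{rem:sharp}
The relations \eqref{eq:relation} are also necessary. For $f=\varpi_i^2$, the part of degree two of Proposition~\ref{prop:key} reads $p_i^2=\frac12p_i(2p_i-\alpha_i)$. Equivariantly, the formula fails as it stands. For $SL_3$ and the circle action of \cite{GS}, each $p_i$ restricts to $2t$ at the longest element $w_0$, and $\sigma_{w_0}$ restricts to $2t^3$, whereas \eqref{eq:klyachko} would give $8t^3/3$.
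\end{rem}

\section{$K$-Classes and Intersection Multiplicities}\label{sec:class}

For $\gamma\in H_*(Z)[q]$, consider the polynomial $F_\gamma(a)=\int_\gamma\exp(\sum a_ip_i)$. Its partial derivatives at $0$ are the integrals $\int_\gamma p_\bi$. Hence Proposition~\ref{prop:key} and \eqref{eq:exp} give
\begin{equation}\label{eq:integrate}
\int_\gamma f=\varepsilon\big(F_\gamma(A_1,\dots,A_r)f\big),\qquad\int_\gamma S=F_\gamma(u_1,\dots,u_r).
\end{equation}

\subsection{Classes of coherent sheaves}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Set $q=0$. The Riemann--Roch theorem for singular varieties \cite[Theorem 18.3]{Ful} provides a class $\gamma\in H_*(Z)$ such that $\chi([\mathcal F]\cdot\xi)=\int_\gamma\ch(\xi)$ for all $\xi\in K(X)$. Taking $\xi=\cL_\lambda$ shows that $F_\gamma=F$.

By Grothendieck--Riemann--Roch and \eqref{eq:pushpull}, we have $A_i\ch(\xi)=\ch((D_i-1)\xi)$. Moreover, $\varepsilon(\ch\xi)=\chi([\cO_{pt}]\cdot\xi)$. Put $\mathcal D=F(D_1-1,\dots,D_r-1)$. Then \eqref{eq:integrate} becomes
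\[
\chi([\mathcal F]\cdot\xi)=\chi([\cO_{pt}]\cdot\mathcal D\xi).
\]
By the projection formula, each $D_i$ is self-adjoint for the perfect pairing $\chi(\xi'\cdot\xi)$ on $K(X)$. A word and its reverse have the same coefficient in $\mathcal D$, so $\mathcal D$ is self-adjoint as well. Thus $[\mathcal F]=\mathcal D[\cO_{pt}]$. The last assertion follows from \eqref{eq:ehrhart}.
\end{proof}

\begin{example}\label{ex:rank2}
Write $\cO_w=[\cO_{X_w}]$, and note that $(D_i-1)^2=-(D_i-1)$. In type $A_2$, Pick's theorem gives
\[
E=\tfrac12(a_1^2+4a_1a_2+a_2^2)+\tfrac32(a_1+a_2)+1,
\]
and we obtain
\[
[\cO_\Pet]=\cO_{s_1s_2}+\cO_{s_2s_1}-\cO_{s_1}-\cO_{s_2}+\cO_1.
\]
In type $B_2$ with $\alpha_1$ long, we have $E=2a_1^2+4a_1a_2+a_2^2+2a_1+2a_2+1$, and
\[
[\cO_\Pet]=2\cO_{s_1s_2}+2\cO_{s_2s_1}-4\cO_{s_1}-3\cO_{s_2}+4\cO_1.
\]
\end{example}

\subsection{Intersections with Schubert cells}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
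Let $Y_1,\dots,Y_m$ be the toric divisors of $\Perm$, with classes $z_1,\dots,z_m$. For $J\subset\{1,\dots,m\}$, the intersection $Y_J=\bigcap_{j\in J}Y_j$ is smooth or empty, and $[O]=\sum_J(-1)^{|J|}[Y_J]$ in $K_0(\mathrm{Var}/X)$.

The toric Euler sequence gives $Q(T\Perm)=\prod_jQ(z_j)$, and hence $Q(TY_J)=\prod_{j\notin J}Q(z_j)$. Apply Lemma~\ref{lem:segre}(c) to each $Y_J$, and take the alternating sum. We find that
\[
\chi_y(O\cap gX^{w,\circ})=\int_\gamma\sh_w,\qquad\text{where }\gamma=\prod_j\big(Q(z_j)-z_j\big)\cap[\Perm].
\]
By \eqref{eq:Q}, the product is obtained from the Todd class of $\Perm$ by multiplying its part of degree $k$ by $(q-1)^k$. Hirzebruch--Riemann--Roch and \eqref{eq:ehrhart} now give $F_\gamma(a)=(q-1)^rE(a/(q-1))$. We conclude by \eqref{eq:integrate}.
\end{proof}

For $|\bi|=r$, the number $\int_\Perm p_\bi$ is a normalized mixed volume of the polytopes $\operatorname{Conv}(W\varpi_i)$. These are the mixed Eulerian numbers of Postnikov \cite{Pos}.

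\begin{cor}\label{cor:euler}
For general $g\in G$, the Euler characteristic of $O\cap gX^{w,\circ}$ equals
\[
\frac{(-1)^{r-\ell(w)}}{r!}\sum_{|\bi|=r}N_{\bi,w}(1)\int_\Perm p_\bi .
\]
If $G$ is simple, it is non-zero exactly when $\ell(w)\leq r$.
\end{cor}

\begin{proof}
At $q=1$, the class $\gamma$ in the preceding proof is $[\Perm]$. The formula thus follows from Corollary~\ref{cor:positivity}. If $G$ is simple, each polytope $\operatorname{Conv}(W\varpi_i)$ has dimension $r$, so all the mixed volumes are positive. Finally, some word of length $r$ has a subword with product $w$ if and only if $\ell(w)\leq r$.
\end{proof}

\begin{example}
In type $A_2$, using Example~\ref{ex:rank2} and $u_i^2=-(1+q)u_i$, the right side of Theorem~\ref{thm:mult} is
\[
\tau_{s_1s_2}+\tau_{s_2s_1}+(q-4)(\tau_{s_1}+\tau_{s_2})+(q^2-4q+7).
\]
The coefficient $q-4$ can be checked directly. A general Schubert divisor meets $\Perm$ in a smooth rational curve. This curve has three points outside $O$, and two further points on the other Schubert divisor.
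\end{example}

\section{The Giambelli Formula for Hessenberg Varieties}\label{sec:general}

For a general Hessenberg space, we expand $\Eu$ in terms of all the operators $\partial_v$. Choose homogeneous lifts $\tilde\sigma_w\in R$ of the Schubert classes. They form a basis of $R$ over $R^W$. The matrix $(\partial_v\tilde\sigma_w)$ is unitriangular when $W$ is ordered by length. Hence the $\partial_v$ form a basis of $\operatorname{End}_{R^W}(R)$ as a left $R$-module.

Let $\delta_i$ be the $R^W$-linear endomorphism of $R$ with $\delta_i\tilde\sigma_w=\partial\tilde\sigma_w/\partial\varpi_i$, and write $\delta_i=\sum_vc_{i,v}\partial_v$ with $c_{i,v}\in R$. The operator $\sum_i\varpi_i\delta_i$ multiplies $\tilde\sigma_w$ by $\ell(w)$, so it induces $\Eu$ on $H^*(X)$. Comparing with \eqref{eq:theta}, we see that
\begin{equation}\label{eq:euler}
\theta_v=\sum_i\varpi_i\,c_{i,v}\qquad\text{and}\qquad\Eu=\sum_v\theta_v\,\partial_v\quad\text{on }H^*(X).
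\end{equation}

\begin{lemma}\label{lem:divisible}
If $\alpha$ is a positive root and $v\not\leq s_\alpha$, then $\sum_i\langle\varpi_i,\alpha^\vee\rangle c_{i,v}\in\alpha R$.
\end{lemma}

\begin{proof}
Consider the $R^W$-linear operator $\delta=\sum_i\langle\varpi_i,\alpha^\vee\rangle\delta_i-\partial_\alpha$. By \eqref{eq:taylor}, it sends each $\tilde\sigma_w$ into $\alpha R$. Hence $\alpha^{-1}\delta\in\operatorname{End}_{R^W}(R)$, and the coefficient of $\partial_v$ in $\delta$ is divisible by $\alpha$.

It remains to check that $\partial_v$ does not occur in $\partial_\alpha$. Multiply the identities $s_i=1-\alpha_i\partial_i$ along a reduced word for $s_\alpha$. The Leibniz rule and the subword property show that $s_\alpha\in\sum_{v'\leq s_\alpha}R\,\partial_{v'}$. Thus $\partial_v$ does not occur in $\alpha\partial_\alpha=1-s_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hess}]
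Let $v\notin W_H$. Define a derivation $\psi_v$ of $R$ by setting $\psi_v(\lambda)=\sum_i(\varpi_i,\lambda)\,c_{i,v}$ for every weight $\lambda$. By Lemma~\ref{lem:divisible}, we have $\psi_v(\alpha)\in\alpha R$ for all $\alpha\in\Phi_H$. Moreover, $\psi_v(\kappa)=\sum_i\varpi_ic_{i,v}$ represents $\theta_v$. By Proposition~\ref{prop:AHMMS}, the class $\theta_v$ vanishes on the Hessenberg variety. Since $\theta_1=0$, the formula for $\sigma_w$ follows by iterating \eqref{eq:theta}.

Next we show, by induction on $\ell(v)$, that for every $v\in W$,
\[
\partial_vS\in S\cdot\sum_{v'\leq v}H^*(X)[q]\,\tau_{v'}.
\]
Let $v'\leq v<s_iv$ and $c\in H^*(X)[q]$. By Lemma~\ref{lem:action} and the Leibniz rule,
\[
\partial_i(Sc\,\tau_{v'})=S\cdot\Big((\partial_ic)\,\tau_{v'}+(s_ic)\,Q(-\alpha_i)^{-1}\,u_i\tau_{v'}\Big).
\]
The element $u_i\tau_{v'}$ is a combination of $\tau_{v'}$ and $\tau_{s_iv'}$, and both $v'$ and $s_iv'$ lie below $s_iv$. This completes the induction.

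By \eqref{eq:euler}, we have $S^{-1}\Eu(S)=\sum_v\theta_v\,S^{-1}\partial_vS$. Only the terms with $v\in W_H$ survive on the Hessenberg variety. Since $W_H$ is a lower ideal in the Bruhat order, these terms involve only the $\tau_{v'}$ with $v'\in W_H$.
\end{proof}

\begin{example}
For the Peterson variety, $W_H=\{1,s_1,\dots,s_r\}$ and $\theta_{s_i}=\sigma_{s_i}$, so we recover \eqref{eq:klyachko}. The first vanishing statements concern $\theta_{s_is_j}=\sigma_{s_is_j}-\sigma_{s_js_i}$.

In type A, let $H$ correspond to a Hessenberg function $m$. Every element of $W_H$ permutes one of the intervals $[i,m(i)]$ and fixes the remaining letters. The nearest neighbor generator $\sum p_iu_i$ is thus replaced by a sum of local terms, each acting on one of these intervals.
\end{example}

\end{document}
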